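\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
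\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Cstar}{\mathrm{C}^*}

\begin{document}
\title{Unitary multifusion categories for renormalization fixed points of mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the matrix product density operators which are renormalization fixed points in the sense of Cirac, P\'erez-Garc\'ia, Schuch, and Verstraete.
Each one is a state on the anyon chain of a unitary multifusion category, with regular weights on its sites and a single positive morphism on its links.
As an application, we show that up to local channels, every fixed point is a boundary state of a direct sum of Levin--Wen models.
We assume no unit, duals, or antipode, and we allow structure constants which depend on the length of the chain.
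Our main tool is the spherical state which corrects for a non-spherical unitary dual functor.
\end{abstract}

\section{Introduction}

A \emph{matrix product operator} is specified by a finite dimensional Hilbert space $H$, a finite dimensional vector space $B$, and a linear map $M:\End(H)\to\End(B)$, called its \emph{tensor}.
Writing $M^{(n)}(a_1\otimes\cdots\otimes a_n):=M(a_1)\cdots M(a_n)$, we get an operator $\rho_n$ on a ring of $n\geq 1$ sites by
$$
\Tr(\rho_n z)=\Tr(M^{(n)}(z))\qquad\qquad\forall z\in\End(H^{\otimes n}).
$$
We call $M$ a \emph{matrix product density operator} (MPDO) if every $\rho_n$ is positive.
We say $M$ is in \emph{canonical form} if $B\neq0$ is a direct sum of subspaces on which the $M(a)$ act irreducibly and not all by zero.\footnote{This includes the canonical form of \cite{CPSV}, whose blocks are also required to be aperiodic.}
Any tensor with some $\rho_n\neq 0$ is brought to canonical form by passing to composition factors.
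Since characters determine semisimple representations, a tensor in canonical form is determined up to conjugation by the family $(\rho_n)$.

An MPDO in canonical form is a \emph{renormalization fixed point} \cite[\S4]{CPSV} if quantum channels convert one site into two sites and back.
In the Heisenberg picture, this means there are unital completely positive (ucp) maps $\mathsf T:\End(H\otimes H)\to\End(H)$ and $\mathsf S:\End(H)\to\End(H\otimes H)$ with
\begin{equation}
\label{eq:RFP}
M\circ\mathsf T=M^{(2)}\qquad\qquad M^{(2)}\circ\mathsf S=M.
\end{equation}
These fixed points serve as model states for phases of mixed states in one dimension, and for boundaries of topological phases in two dimensions.

It was shown in \cite{CPSV} that a fixed point gives finitely many matrix product operators whose span is closed under multiplication.
At length $L$ the structure constants are $\Tr(\chi_{\alpha\beta\gamma}^L)$ for certain positive matrices $\chi_{\alpha\beta\gamma}$.
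This resembles the fusion ring of a Levin--Wen model \cite{LW}, and it raises the question of whether \emph{every} fixed point comes from a unitary fusion category.

In one direction, every biconnected $\Cstar$ weak Hopf algebra gives fixed points \cite{MRG,RGMP}.
In the other direction, what has been obtained is a \emph{pre-bialgebra}, with no counit or antipode \cite{Kato}, and there are fixed points whose pre-bialgebra is not a weak Hopf algebra \cite{LMS}.
The recent article \cite{LPR} describes the fixed points which are reached by flows starting from $\Cstar$ Hopf algebra models.
To the best of our knowledge, the general question has remained open.
There are three difficulties.
The fusion rules need not have a unit, nothing in \eqref{eq:RFP} visibly provides duals, and the matrices $\chi_{\alpha\beta\gamma}$ have no counterpart in a fusion category.

In this article, we answer the question by classifying all fixed points.
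For a finite set $V$, let $\Mat_V=\End^\dag(\Hilb^V)$ be the category of $V\times V$ matrices of finite dimensional Hilbert spaces.
A dagger tensor functor $U:\cC\to\Mat_V$ makes $\Hilb^V$ a $\cC$-module category, and $\bigoplus_xU(c_1\otimes\cdots\otimes c_N)_{xx}$ is the periodic \emph{anyon chain}.
Each module endofunctor $F$ acts on the chain by a matrix product operator $O_F$, which we recall in \S\ref{sec:MPO}.
Given a decomposition $1_\cC=1_+\oplus1_-$, we write $\cC_{+-}:=1_+\otimes\cC\otimes1_-$, and similarly for the other three corners, and $V=V_+\amalg V_-$ for the induced partition.
See \S\ref{sec:Multifusion} for the spherical trace $\tr$, the dimension $d$, and the global dimension $D$.

\begin{thmalpha}
\label{thm:Main}
An MPDO in canonical form is a renormalization fixed point if and only if there are
\begin{enumerate}[(1)]
\item
a unitary multifusion category $\cC$ with $1_\cC=1_+\oplus1_-$, and a faithful dagger tensor functor $U:\cC\to\Mat_V$,
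\item
a link object $P\in\cC_{-+}$ and a positive invertible $\chi\in\cC(P\to P)$ with $\tr(\chi)=1$ on each indecomposable summand of $\cC$,
\item
nonzero finite dimensional Hilbert spaces $X_x$ and $Y_y$, and isometries $\iota:U(P)_{yx}\to Y_y\otimes X_x$, for $x\in V_+$ and $y\in V_-$,
\item
a site object $S\in\cC_{+-}$, a positive $\sigma\in\cC(S\to S)$ which has trace $d(\alpha)/D$ on $\cC(\alpha\to S)$ for each simple $\alpha\in\cC_{+-}$, and an isometry $\bigoplus_{x,y}X_x\otimes U(S)_{xy}\otimes Y_y\to H$, and
\item
a $\cC$-module endofunctor $F$ of $\Hilb^V$,
\end{enumerate}
such that for all $n\geq1$,
\begin{equation}
\label{eq:NormalForm}
\rho_n=W_n\;U\big((\sigma\otimes\chi)^{\otimes n}\big)\;O_F\big((S\otimes P)^{\otimes n}\big)\;W_n^\dag.
\end{equation}
\end{thmalpha}

Here, $W_n$ is the isometry from the anyon chain to $H^{\otimes n}$ which applies $\iota$ to every link, hands $Y_y$ to the site on its left and $X_x$ to the site on its right, and then applies the isometry in (4) to every site.

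The link object is responsible for both the missing unit and the matrices $\chi_{\alpha\beta\gamma}$.
It can be removed by local operations.
Call two families $(\rho_n)$ and $(\rho_n')$ \emph{locally equivalent} if each is obtained from the other by finitely many steps, independent of $n$, of the following two kinds:
apply one channel to every site, or pass one tensor factor of every site to its neighbor.
Such steps are implemented by circuits of nearest neighbor channels of bounded depth.

\begin{coralpha}
\label{cor:LevinWen}
Every renormalization fixed point is locally equivalent to a family
$$
\rho'_n=U(\sigma_0^{\otimes n})\,O_F(S_0^{\otimes n}),
$$
where $U$ is a dagger tensor functor on a finite direct sum $\cC_0$ of unitary fusion categories, $F$ is a module endofunctor, $S_0=\bigoplus_{c\in\Irr(\cC_0)}c$, and $\sigma_0=\bigoplus_c\frac{d(c)}{D}\id_c$.
\end{coralpha}

When $\cC_0$ is fusion and its module category is indecomposable, these are the Levin--Wen boundary states which \cite{RGMP} attaches to the weak Hopf algebra of $(\cC_0,U)$.

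Both results rest on a structure theorem which does not mention spin chains.
A \emph{reversible convolution} on a finite dimensional $\Cstar$ algebra $A$ is an associative ucp map $\mu:A\otimes A\to A$ which has a ucp right inverse.
We call $\mu$ \emph{nondegenerate} if the maps $a\mapsto\mu(a\otimes1)$ and $a\mapsto\mu(1\otimes a)$ are faithful.
We call (1)--(3) in Theorem \ref{thm:Main} a \emph{link datum}, and in \S\ref{sec:Link} we attach a reversible convolution to each link datum.

\begin{thmalpha}
\label{thm:Convolution}
Every nondegenerate reversible convolution is isomorphic to that of a link datum.
\end{thmalpha}

One may view Theorem \ref{thm:Convolution} as a quantum version of Rees' theorem on completely $0$-simple semigroups \cite{Rees}, with $P$ as the sandwich matrix.
Another predecessor is the theorem of Baaj and Skandalis that a finite dimensional multiplicative unitary comes from a Kac algebra up to multiplicity \cite[\S4]{BS}.
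Units have been constructed in the presence of adjoints in \cite{Str}, and duals in the presence of a unit and a braiding in \cite{EP}.
None of these structures is available to us at the outset.

Our method comes from Penneys' article \cite{Pen}.
There, the failure of a unitary dual functor to be spherical is measured by a groupoid homomorphism to $\bbR_{>0}$.
When this homomorphism is trivial on loops, a \emph{spherical state} on the endomorphisms of the unit makes the left and right traces agree, as in Jones' graph planar algebra \cite{Jones}.
We use this idea twice.
Before any duals are known to exist, a version of the spherical state for non-symmetric matrices forces certain monomorphisms to be invertible, and this produces units and duals in \S\ref{sec:Duals}.
Afterwards, the spherical state gives a conditional expectation from $\Mat_V$ onto $\cC$ which respects tensoring on \emph{both} sides.
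In \S\ref{sec:Weights}, this expectation collapses all the matrices $\chi_{\alpha\beta\gamma}$ to one morphism $\chi$.

\section{Anyon chains}

All Hilbert spaces, algebras, and representations below are finite dimensional.
We write $\cC(a\to b)$ for a morphism space, we suppress associators and tensorators, and we often write $ab$ for the object $a\otimes b$.
On a direct sum of matrix algebras, $\Tr$ is the sum of the usual traces.

\subsection{Unitary multifusion categories}
\label{sec:Multifusion}

For this section, $\cC$ is a unitary multifusion category, $1_\cC=\bigoplus_i1_i$ is its decomposition into simples, and $\cC_{ij}:=1_i\cC1_j$.
We equip $\cC$ with its canonical spherical unitary dual functor \cite[\S3.4]{Pen}.
We extend the dimension $d$ of simple objects linearly to $K(\cC):=K_0(\cC)\otimes\bbR$.
A positive $f\in\cC(c\to c)$ acts on each $\cC(\gamma\to c)$ by an operator $f_\gamma$, and we set
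$$
[f]:=\sum_{\gamma\in\Irr(\cC)}\Tr(f_\gamma)\,\gamma\in K(\cC)
\qquad\qquad
\tr(f):=d([f]).
$$
Observe that $[f\otimes g]=[f][g]$.

Suppose $i,j,k$ belong to one indecomposable summand of $\cC$.
By Frobenius reciprocity, the \emph{global dimension} $D:=\sum_{c\in\Irr(\cC_{ij})}d(c)^2$ depends only on the summand, and the regular elements $\Omega_{ij}:=D^{-1}\sum_{c\in\Irr(\cC_{ij})}d(c)c$ satisfy
\begin{equation}
\label{eq:Regular}
d(\Omega_{ij})=1,\qquad c\,\Omega_{jk}=d(c)\Omega_{ik},\qquad\Omega_{ki}\,c=d(c)\Omega_{kj}\qquad\forall c\in\cC_{ij}.
\end{equation}

\subsection{The spherical state and its conditional expectation}

Fix a faithful dagger tensor functor $U:\cC\to\Mat_V$.
The duals which $U$ carries over from $\cC$ are usually not the spherical duals of $\Mat_V$.
Steps 1 and 2 below identify and correct them as in \cite{Pen}.
The weights $\lambda$ are known from \cite{Sch,GMPPS}, but we include the short argument.

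\begin{prop}
\label{prop:Expectation}
There are $\dag$-preserving linear maps $\Pi:\Mat_V(U(c)\to U(c))\to\cC(c\to c)$ such that for all $g\in\cC(c\to c)$, $t\in\cC(c\to c')$, and $a,b\in\cC$,
$$
\Pi(U(g))=g,\qquad
\Pi(U(t)fU(t)^\dag)=t\,\Pi(f)\,t^\dag,\qquad
\Pi(\id_{U(a)}\otimes f\otimes\id_{U(b)})=\id_a\otimes\Pi(f)\otimes\id_b.
$$
\end{prop}
\begin{proof}
Closing strands with $U(\ev)$, $U(\coev)$, and their adjoints defines left and right partial traces, which preserve the morphisms coming from $\cC$.
Write $\tr_L,\tr_R$ for the resulting full traces, which take values in $\bbC^V$.

\smallskip\noindent\underline{Step 1:}
By the zig-zag axioms, there is a positive invertible endomorphism $Q_c$ of $U(c)$ with
$$
\tr_R(f)(x)=\sum_y\Tr\big((Q_cf)_{xy}\big)
\qquad\qquad
\tr_L(f)(y)=\sum_x\Tr\big((Q_c^{-1}f)_{xy}\big).
$$
Since the dual functor of $\cC$ is a dagger tensor functor, $Q$ is natural and $Q_{cc'}=Q_c\otimes Q_{c'}$.
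As $\Irr(\cC)$ is finite, only finitely many numbers occur as eigenvalues of the $Q_c$.
If $q$ is an eigenvalue on $U(c)_{xy}$ and $q'$ is an eigenvalue on $U(c')_{yx}$, then all powers of $qq'$ occur, so $qq'=1$.

The pairs $(x,y)$ with $U(c)_{xy}\neq0$ for some $c$ form an equivalence relation.
We have just seen that $Q_c$ acts on $U(c)_{xy}$ by a scalar which is independent of $c$.
This scalar is a groupoid homomorphism from the equivalence relation to $\bbR_{>0}$, so it equals $\lambda(y)/\lambda(x)$ for some $\lambda:V\to\bbR_{>0}$.

\smallskip\noindent\underline{Step 2:}
Normalize $\lambda$ so that the weights $\lambda(x)^2$ define a state $\psi$ on $\bbC^V$.
This state is spherical:
\begin{equation}
\label{eq:Spherical}
\tau(f):=\sum_{x,y}\lambda(x)\lambda(y)\Tr(f_{xy})=\psi(\tr_L(f))=\psi(\tr_R(f)).
\end{equation}
Hence $\tau$ is a faithful positive trace which is preserved by both the left and the right partial traces.

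\smallskip\noindent\underline{Step 3:}
Let $U(\Pi(f))$ be the $\tau$-orthogonal projection of $f$ onto $U(\cC(c\to c))$.
Then $\Pi$ preserves $\dag$, and the three identities hold for morphisms coming from $\cC$.
Suppose $f$ is orthogonal to these morphisms.
Then so is $U(t)fU(t)^\dag$, since $\tau$ is a trace.
So is $\id\otimes f\otimes\id$, since $\tau((\id\otimes f\otimes\id)U(g))=\tau(fU(g'))$, where $g'$ is obtained from $g\in\cC(acb\to acb)$ by closing $a$ on the left and $b$ on the right.
\end{proof}

\subsection{Module endofunctors and matrix product operators}
\label{sec:MPO}

For $F\in\Mat_V$, write $|F|:=\bigoplus_{x,y}F_{xy}$, so that $|FF'|\subseteq|F|\otimes|F'|$.

\begin{defn}
A \emph{module endofunctor} is an $F\in\Mat_V$ with natural isomorphisms $\zeta_c:U(c)F\to FU(c)$ such that $\zeta_{1}=\id$ and $\zeta_{cc'}=(\zeta_c\otimes\id)\circ(\id\otimes\zeta_{c'})$.
Flipping the output and extending by zero, we view $\zeta_c$ as an operator on $|U(c)|\otimes|F|$ which maps $U(c)_{xy}\otimes F_{yy'}$ to $\bigoplus_{x'}U(c)_{x'y'}\otimes F_{xx'}$.
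Then $\zeta_{cc'}=(\zeta_c)_{13}(\zeta_{c'})_{23}$.
We define
$$
O_F(c):=(\id\otimes\Tr)(\zeta_c)\in\End(|U(c)|).
$$
This operator is supported on $\bigoplus_xU(c)_{xx}$ and is natural in $c$.
\end{defn}

We now recall the algebra whose modules are the module endofunctors \cite{Hay,KK}, allowing multiplicities.
Fix nonzero Hilbert spaces $Z_x$ for $x\in V$, and set $\widetilde U(c):=\bigoplus_{x,y}Z_x\otimes U(c)_{xy}\otimes\overline{Z_y}$.
Contracting $\overline{Z_y}$ against $Z_y$ gives maps
$$
\Gamma_{c,c'}:\widetilde U(c)\otimes\widetilde U(c')\to\widetilde U(cc')
\qquad\qquad
\Gamma_c:\widetilde U(c)\to\bigoplus_xU(c)_{xx},
$$
which are zero when the labels do not match.
Let $\fG:=\bigoplus_{\gamma\in\Irr(\cC)}\End(\widetilde U(\gamma))$.
For $f\in\End(\widetilde U(c))$, define $\langle c,f\rangle:=\sum_{\gamma,t}\widetilde U(t)^\dag f\widetilde U(t)\in\fG$, where $t$ runs over an orthonormal basis of isometries in $\cC(\gamma\to c)$.
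Then $\fG$ is a unital associative algebra under
$$
\langle c,f\rangle\langle c',f'\rangle=\langle cc',\Gamma_{c,c'}(f\otimes f')\Gamma_{c,c'}^\dag\rangle.
$$

\begin{lem}
\label{lem:Characters}
The characters of $\fG$-modules are exactly the functionals $\langle c,f\rangle\mapsto\Tr(\Gamma_cf\Gamma_c^\dag\,O_F(c))$ for module endofunctors $F$.
\end{lem}
\begin{proof}
First suppose every $Z_x=\bbC$, and call the algebra $\fF$.
Given $F$, let $\langle c,f\rangle$ act on $|F|$ by $(\Tr\otimes\id)((f\otimes\id)\zeta_c)$.
The axioms for $\zeta$ say exactly that this is a well defined unital action, and its character is as stated.

Conversely, the matrix units of $\End(|U(1)|)=\End(\bbC^V)$ give orthogonal idempotents $e_{xx'}\in\fF$ with sum $1$, and $\langle c,f\rangle\in e_{xx'}\fF e_{yy'}$ for $f:U(c)_{x'y'}\to U(c)_{xy}$.
Given a module $N$, set $F_{xx'}:=e_{xx'}N$.
The same formula then defines a natural, unital, multiplicative $\zeta$.
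Each $\zeta_c$ is invertible, with inverse the mate of $\zeta$ at a dual of $c$.

In general, $\fG$ is the amplification of $\fF$ in which $e_{xx'}$ has multiplicity space $\Hom(Z_{x'}\to Z_x)$.
Its modules are thus the spaces $\bigoplus_{x,x'}\Hom(Z_{x'}\to Z_x)\otimes F_{xx'}$, and the trace over the multiplicity spaces is $f\mapsto\Gamma_cf\Gamma_c^\dag$.
\end{proof}

\subsection{The convolution of a link datum}
\label{sec:Link}

\begin{defn}
Fix a link datum.
For $\alpha\in\Irr(\cC_{+-})$, set
$$
m_\alpha:=\frac{d(\alpha)}{D},\qquad
H_\alpha:=\bigoplus_{x,y}X_x\otimes U(\alpha)_{xy}\otimes Y_y,\qquad
A:=\bigoplus_\alpha\End(H_\alpha).
$$
For $t\in\cC(\gamma\to\alpha P\beta)$, let $J_t:H_\gamma\to H_\alpha\otimes H_\beta$ be $U(t)$ followed by $\iota\circ U(\chi^{1/2})$ on the link.
The \emph{convolution} $\mu:A\otimes A\to A$ is
\begin{equation}
\label{eq:Convolution}
\mu(z)_\gamma:=\sum_{\alpha,\beta}\frac{m_\alpha m_\beta}{m_\gamma}\sum_tJ_t^\dag\,z_{\alpha\beta}\,J_t,
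\end{equation}
where $t$ runs over an orthonormal basis of isometries in $\cC(\gamma\to\alpha P\beta)$.

Given (4) of Theorem \ref{thm:Main} as well, we have $\bigoplus_\alpha\cC(\alpha\to S)\otimes H_\alpha\subseteq H$.
We define a ucp map $E:\End(H)\to A$ by
\begin{equation}
\label{eq:SiteMap}
E(a)_\alpha:=m_\alpha^{-1}(\Tr\otimes\id)\big((\sigma_\alpha\otimes\id)a_{\alpha\alpha}\big),
\end{equation}
where $a_{\alpha\alpha}$ is the compression of $a$ to the summand labelled $\alpha$.
\end{defn}

By a \emph{representation of $\mu$}, we mean a linear map $M_0:A\to\End(B)$ with $M_0\circ\mu=M_0^{(2)}$.

\begin{prop}
\label{prop:Model}
The map $\mu$ is a reversible convolution.
The families $(\rho_n)$ generated by the tensors $M_0\circ E$, for $M_0$ a representation of $\mu$, are exactly the families \eqref{eq:NormalForm}, for $F$ a module endofunctor.
\end{prop}
\begin{proof}
\underline{Step 1:}
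Let $m:=\sum_\alpha m_\alpha\alpha$, which is the sum of the $\Omega_{ij}$ supported in $\cC_{+-}$.
The equation $\mu(1)=1$ says $m[\chi]m=m$, which follows from \eqref{eq:Regular} and $\tr(\chi)=1$.
Choose the $t$ in \eqref{eq:Convolution} to be eigenvectors of $\id\otimes\chi\otimes\id$.
Then the $J_t$ are positive multiples of isometries $I_t$ with mutually orthogonal ranges.
For any state $\phi$ on $A$, the map $a\mapsto\sum_tI_ta_\gamma I_t^\dag+\phi(a)(1-\sum_tI_tI_t^\dag)$, summed over all $\alpha,\beta,\gamma$, is a ucp right inverse of $\mu$.

\smallskip\noindent\underline{Step 2:}
Form $\fG$ using $Z_x:=X_x$ for $x\in V_+$ and $Z_y:=\overline{Y_y}$ for $y\in V_-$, so that $\widetilde U(\alpha)=H_\alpha$.
The summands $1_\pm$ give complementary idempotents $e_\pm\in\fG$, and $\theta(a):=\sum_\alpha m_\alpha\langle\alpha,a_\alpha\rangle$ is a linear bijection $A\to e_+\fG e_-$.
Let $\xi\in\widetilde U(P)$ be the vector corresponding to the maps $U(\chi^{1/2})\iota^\dag:Y_y\otimes X_x\to U(P)_{yx}$, and set $\omega:=\langle P,\xi\xi^\dag\rangle\in e_-\fG e_+$.
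Then \eqref{eq:Convolution} reads
$$
\theta(\mu(a\otimes b))=\theta(a)\,\omega\,\theta(b).
$$
Hence $\mu$ is associative, and $a\mapsto\theta(a)\omega$ is a homomorphism $(A,\mu)\to\fG$.

\smallskip\noindent\underline{Step 3:}
We claim the characters of representations of $\mu$ are exactly the pullbacks of characters of $\fG$.
If $\theta(a)\omega=0$, then $\mu(a\otimes A)=0$, so $a$ acts by zero in every irreducible representation.
Thus an irreducible representation with nonzero action is a quotient of $\theta(A)\omega\subseteq\fG$, and so is a composition factor of some simple $\fG$-module $N$.
By Burnside's theorem, $\theta(A)\omega$ acts on $N$ by all linear maps $N\to e_+N$ which vanish on $\ker(\omega)\supseteq e_-N$.
So the action on $\ker(\omega)$ is zero, and $N/\ker(\omega)$ is irreducible.
Hence our irreducible representation has the same character as $N$, which proves the claim.

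\smallskip\noindent\underline{Step 4:}
By Lemma \ref{lem:Characters}, the character attached to $F$ sends $\theta(a_1)\omega\cdots\theta(a_n)\omega$ to
$$
\sum_{\alpha_1,\dots,\alpha_n}m_{\alpha_1}\cdots m_{\alpha_n}\Tr\Big(J^\dag\big((a_1)_{\alpha_1}\otimes\cdots\otimes(a_n)_{\alpha_n}\big)J\;O_F(\alpha_1P\cdots\alpha_nP)\Big),
$$
where $J$ applies $\iota\circ U(\chi^{1/2})$ to all $n$ links of the ring.
By naturality, $O_F((SP)^{\otimes n})$ commutes with each $U(\chi^{1/2})$, preserves the labels $\alpha_k$, and acts trivially on the spaces $\cC(\alpha_k\to S)$.
So for $a_k=E(b_k)$, the sum above is the trace of \eqref{eq:NormalForm} against $b_1\otimes\cdots\otimes b_n$.
\end{proof}

\section{From fixed points to convolutions}

\subsection{Reversible ucp maps}

The \emph{support} of a ucp map $\nu$ is the least projection $e$ with $\nu(e)=1$.
We have $\nu(z)=\nu(ze)=\nu(ez)$, and $\nu(z^\dag z)=0$ if and only if $ze=0$.
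We use the following standard consequences of the Schwarz inequality $\nu(z)^\dag\nu(z)\leq\nu(z^\dag z)$; see \cite{Choi}.

\begin{fact}
\label{fact:Choi}
If $\nu(z^\dag z)=\nu(z)^\dag\nu(z)$, then $\nu(z'z)=\nu(z')\nu(z)$ and $\nu(z^\dag z')=\nu(z)^\dag\nu(z')$ for all $z'$.
A faithful idempotent ucp map is a conditional expectation onto a unital $\dag$-subalgebra.
\end{fact}

\begin{lem}
\label{lem:Reversible}
Suppose $\nu:N\to A$ and $s:A\to N$ are ucp with $\nu\circ s=\id$, and let $e$ be the support of $\nu$.
Then $\Delta(a):=s(a)e$ is an injective $\dag$-homomorphism with $\Delta(1)=e$, and
\begin{enumerate}[(1)]
\item $\nu(s(a)zs(b))=a\nu(z)b=\nu(\Delta(a)z\Delta(b))$ for all $a,b\in A$ and $z\in N$;
\item if $\nu(z)=a$ and $\nu(z^\dag z)=a^\dag a$, then $ze=\Delta(a)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $a^\dag a\leq\nu(s(a)^\dag s(a))\leq\nu(s(a^\dag a))=a^\dag a$, so Fact \ref{fact:Choi} gives the first equality in (1).
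In particular $\nu(s(a)^\dag(1-e)s(a))=0$, so $(1-e)s(a)e=0$ for all $a$, and $e$ commutes with $s(A)$.
This gives the second equality in (1), and thus injectivity.
For $z$ as in (2), expanding shows $\nu((z-s(a))^\dag(z-s(a)))=0$, so $ze=\Delta(a)$.
Finally, (2) with $z=s(a)s(b)$ shows $\Delta$ is multiplicative.
\end{proof}

\subsection{The convolution of a fixed point}

For this section, $M$ is an MPDO in canonical form.
Then the span $\mathfrak B$ of all nonempty products of the $M(a)$ is a semisimple algebra containing $\id_B$.
The next lemma is a form of the Koashi--Imoto theorem \cite{KI}.

\begin{lem}
\label{lem:Minimal}
There are a subspace $\bigoplus_\alpha K_\alpha\otimes H_\alpha\subseteq H$ and density matrices $\varsigma_\alpha$ on $K_\alpha$ with the following properties.
Let $A:=\bigoplus_\alpha\End(H_\alpha)$, and define $E:\End(H)\to A$ by $E(a)_\alpha:=(\Tr\otimes\id)((\varsigma_\alpha\otimes\id)a_{\alpha\alpha})$.
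\begin{enumerate}[(1)]
\item $M=M_0\circ E$ for a linear map $M_0$, and some faithful state $\phi_0$ on $A$ factors through $M_0$.
\item The only ucp map $\Phi:A\to A$ with $M_0\circ\Phi=M_0$ is the identity.
\end{enumerate}
\end{lem}
\begin{proof}
For $n\geq2$ and $z\geq0$, the functional $a\mapsto\Tr(\rho_n(a\otimes z))$ is positive and factors through $M$.
If all of these vanish on $a$, then $\Tr(M(a)\mathfrak B)=0$, so $M(a)=0$ by semisimplicity.
Hence they span the functionals which factor through $M$.
Choose a basis among them, and let $\phi_0$ be its normalized sum, with support $q$.
Then $M(a)=M(qaq)$, so we may replace $H$ by $qH$ and assume $\phi_0$ is faithful.

Let $\Sigma$ be the compact convex semigroup of ucp maps $\Phi$ on $\End(H)$ with $M\circ\Phi=M$, and let $A$ be its space of common fixed points.
Elements of $\Sigma$ preserve $\phi_0$, so they are contractions for the Hilbert norm $\phi_0(a^\dag a)^{1/2}$.
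Choose finitely many whose common fixed space is $A$.
By strict convexity, their average has fixed space $A$.
The Ces\`aro limit $E\in\Sigma$ of its powers is a faithful idempotent with range $A$, and thus a conditional expectation by Fact \ref{fact:Choi}.
Every conditional expectation on $\End(H)$ has the stated form, so (1) holds with $M_0:=M|_A$.
For $\Phi$ as in (2), we have $\Phi\circ E\in\Sigma$, so $\Phi$ fixes $A$.
\end{proof}

Note that $E$ has a ucp right inverse $j(a):=\bigoplus_\alpha(\id\otimes a_\alpha)+\phi(a)(1-q)$, where $\phi$ is any state on $A$ and $q$ projects onto $\bigoplus_\alpha K_\alpha\otimes H_\alpha$.
The same formula gives a right inverse of \eqref{eq:SiteMap}.

\begin{prop}
\label{prop:FixedPointConvolution}
If $M$ is a renormalization fixed point, then $M_0$ is a representation of a nondegenerate reversible convolution on $A$.
\end{prop}
\begin{proof}
Set $\mu:=E\circ\mathsf T\circ(j\otimes j)$ and $s:=(E\otimes E)\circ\mathsf S\circ j$.
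By \eqref{eq:RFP}, $M_0\circ\mu=M_0^{(2)}$ and $M_0^{(2)}\circ s=M_0$.
Hence $\mu\circ s=\id$ by Lemma \ref{lem:Minimal}(2).

Let $\nu:=\mu\circ(\mu\otimes\id)$, $\nu':=\mu\circ(\id\otimes\mu)$, and $s_2:=(s\otimes\id)\circ s$.
Then $M_0\circ\nu=M_0^{(3)}=M_0\circ\nu'$ and $M_0^{(3)}\circ s_2=M_0$.
So $\phi_0\circ\nu=\phi_0\circ\nu'$, and $s_2$ is a right inverse of both $\nu$ and $\nu'$.
By Lemma \ref{lem:Reversible}(1),
$$
\phi_0(a\nu(z))=\phi_0(\nu(s_2(a)z))=\phi_0(\nu'(s_2(a)z))=\phi_0(a\nu'(z))\qquad\forall a\in A.
$$
As $\phi_0$ is faithful, $\nu=\nu'$.

Finally, suppose $a\geq0$ and $\mu(a\otimes1)=0$.
By positivity $\mu(a\otimes A)=0$, so $M_0(a)\mathfrak B=0$.
Thus $M_0(a)=0$, so $\phi_0(a)=0$ and $a=0$.
The same argument applies to $\mu(1\otimes a)$.
\end{proof}

\section{The multifusion category of a convolution}

We now prove Theorem \ref{thm:Convolution}.
For this section, $\mu$ is a nondegenerate reversible convolution on $A$, with support $e$, and $\Delta:A\to A\otimes A$ is the homomorphism from Lemma \ref{lem:Reversible}.
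Exchanging the two tensor factors preserves these hypotheses, so each statement below has a \emph{mirror image}.

\subsection{The edge subalgebras}

\begin{lem}
\label{lem:Coassociative}
The homomorphism $\Delta$ is coassociative.
\end{lem}
\begin{proof}
Let $\nu:=\mu\circ(\mu\otimes\id)=\mu\circ(\id\otimes\mu)$ and $f:=(\Delta\otimes\id)(e)$, so that $\nu(f)=1$.
Suppose $z=fzf\geq0$ and $\nu(z)=0$.
By Lemma \ref{lem:Reversible}(1), $(\mu\otimes\id)(z)$ is supported under $e$, so it vanishes.
Since $f\leq e\otimes1$, we get $z=0$.
Hence $f$ is the support of $\nu$, and by symmetry so is $(\id\otimes\Delta)(e)$.
Now Lemma \ref{lem:Reversible}(2) for $\nu$ applies to both $(\Delta\otimes\id)\Delta(a)$ and $(\id\otimes\Delta)\Delta(a)$, so they are equal.
\end{proof}

By associativity, $E_L(a):=\mu(a\otimes1)$ and $E_R(a):=\mu(1\otimes a)$ are commuting idempotents.
They are faithful, so they are conditional expectations onto subalgebras $A_L$ and $A_R$.
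These play the role of the base algebras of a weak Hopf algebra \cite{BNS}.
Composing any faithful state with $E_L\circ E_R$, we fix a faithful state $\phi$ which is invariant under $E_L$ and $E_R$.

\begin{lem}
\label{lem:Edges}
\mbox{}
\begin{enumerate}[(1)]
\item $a\in A_L$ if and only if $\Delta(a)=(a\otimes1)e$, and $b\in A_R$ if and only if $\Delta(b)=(1\otimes b)e$.
\item $A_L$ and $A_R$ commute.
\item $\phi\circ\mu$ is invariant under $E_R\otimes E_L$, and $e\in A_R\otimes A_L$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), one direction is Lemma \ref{lem:Reversible}(2), and the other follows by applying $\mu$.
Taking adjoints, $e$ commutes with $A_L\otimes A_R$.
Thus $\Delta(ab)=(a\otimes b)e=\Delta(ba)$, which gives (2).

By associativity, $\mu\circ(E_R\otimes E_L)=E_R\circ E_L\circ\mu$, which gives the invariance in (3).
Let $f\in A_R\otimes A_L$ be the support of the restriction of $\phi\circ\mu$ to this subalgebra.
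If $z=fzf\geq0$ and $\phi(\mu(z))=0$, then $(E_R\otimes E_L)(z)=0$, so $z=0$.
Hence $f$ is the support of $\phi\circ\mu$, which is $e$.
\end{proof}

Define $h\in A\otimes A$ by $\Tr(hz)=\Tr(\mu(z))$.
It is positive with support $e$.
By Lemma \ref{lem:Reversible}(1), $h$ commutes with $\Delta(A)$, and
\begin{equation}
\label{eq:Density}
\Tr(a\mu(z))=\Tr(h\Delta(a)z).
\end{equation}
The blocks of $h$ play the role of the matrices $\chi_{\alpha\beta\gamma}$ from the introduction.

\begin{lem}
\label{lem:Logarithm}
There are a self-adjoint $k\in A$ commuting with $A_L$ and $A_R$, and a self-adjoint $\kappa\in e(A_R\otimes A_L)e$, such that on the range of $e$,
\begin{equation}
\label{eq:Logarithm}
\log(h)+\Delta(k)=k\otimes1+\kappa+1\otimes k.
\end{equation}
\end{lem}
\begin{proof}
Write $\phi=\Tr(\varrho\,\cdot\,)$.
Choose $w\in A_R\otimes A_L$ with $\phi(\mu(z))=(\phi\otimes\phi)(wz)$ for $z\in A_R\otimes A_L$.
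Both sides are invariant under $E_R\otimes E_L$, so they agree for all $z$.
By \eqref{eq:Density}, $h\Delta(\varrho)=(\varrho\otimes\varrho)w$.

The modular group of a faithful state preserves the range of any state preserving conditional expectation \cite{Tak}.
So the derivation $[\log(\varrho),\,\cdot\,]$ preserves $A_L$ and $A_R$, where it is implemented by self-adjoint $k_L\in A_L$ and $k_R\in A_R$.
Then $k:=\log(\varrho)-k_L-k_R$ commutes with $A_L$ and $A_R$.
By Lemma \ref{lem:Edges}(1), we may cancel $\exp(k_L)\otimes\exp(k_R)$ to obtain
$$
h\,\Delta(\exp k)=(\exp k\otimes\exp k)\,w'
\qquad\text{where}\qquad
w':=(\exp k_R\otimes\exp k_L)w\in A_R\otimes A_L.
$$
The two factors on each side commute, and the left hand side is positive with support $e$.
Hence $w'$ is positive with support $e$, and we take logarithms with $\kappa:=\log(w')$.
\end{proof}

\subsection{Construction of the category}
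\label{sec:Construction}

Write $A=\bigoplus_\alpha\End(H_\alpha)$, $A_L=\bigoplus_{x\in V_+}\End(X_x)$, and $A_R=\bigoplus_{y\in V_-}\End(Y_y)$, and set $V:=V_+\amalg V_-$.
By Lemma \ref{lem:Edges}, we can define objects $U(\alpha)$ and $U(P)$ of $\Mat_V$ by
$$
H_\alpha=\bigoplus_{x,y}X_x\otimes U(\alpha)_{xy}\otimes Y_y
\qquad\qquad
U(P)_{yx}:=e(Y_y\otimes X_x).
$$
Let $\iota$ be the inclusion of $U(P)_{yx}$ into $Y_y\otimes X_x$.

Consider alternating words in the letters $\alpha$, of type $+-$, and the letter $P$, of type $-+$.
We include two empty words $1_\pm$, with $U(1_\pm)$ the identity matrix on $V_\pm$, and we extend $U$ multiplicatively to words.
By Lemma \ref{lem:Edges}, the iterated coproduct of $1$ is $e_{12}e_{23}\cdots e_{n-1,n}$.
So for a word $w=\alpha_1P\cdots P\alpha_n$ of type $+-$, the iterated coproduct makes
$$
H_w:=\bigoplus_{x,y}X_x\otimes U(w)_{xy}\otimes Y_y\subseteq H_{\alpha_1}\otimes\cdots\otimes H_{\alpha_n}
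$$
a unital $A$-module, on which $A_L$ and $A_R$ act through the two outer factors.
In particular, $A$-linear maps $H_w\to H_{w'}$ come from morphisms $U(w)\to U(w')$, which we also call $A$-linear.

\begin{defn}
For words $w,w'$ of the same type, $\cC(w\to w')$ consists of those $f\in\Mat_V(U(w)\to U(w'))$ such that $\id_u\otimes f\otimes\id_{u'}$ is $A$-linear for all possibly empty words $u,u'$ for which $uwu'$ has type $+-$.
These spaces are closed under composition, adjoints, and tensor product.
We let $\cC$ be the completion under direct sums and subobjects, with unit $1_+\oplus1_-$.
It comes with a faithful dagger tensor functor $U:\cC\to\Mat_V$.
\end{defn}

By Lemma \ref{lem:Coassociative}, if $f$ is $A$-linear, so are $\id_{\alpha P}\otimes f$ and $f\otimes\id_{P\alpha}$.
Hence $\cS:=\cC_{+-}$ is the category of $A$-modules, with the letters $\alpha$ as its simples.
It follows that every word is a direct sum of copies of $1_\pm$, $P$, $\alpha$, $\alpha P$, $P\alpha$, and $P\alpha P$.
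Thus $\cC$ is finitely semisimple.

Set $R:=\bigoplus_\alpha\alpha$.
Since $A$ acts faithfully on $H_R$, the $V_+\times V_-$ matrix $U(R)$ has no zero row or column.
Since $E_L$ and $E_R$ are faithful, neither does the $V_-\times V_+$ matrix $U(P)$.
Hence \emph{tensoring with $R$ or $P$ on either side is faithful} whenever the types match.

\begin{lem}
\label{lem:Full}
Let $c\in\cC_{++}$.
Suppose $\eta_\beta\in\cC(c\beta\to c\beta)$ is natural in $\beta\in\cS$, and $\eta_{\beta P\gamma}=\eta_\beta\otimes\id_{P\gamma}$ for all $\beta,\gamma\in\cS$.
Then there is an $f\in\cC(c\to c)$ with $\eta_\beta=f\otimes\id_\beta$ for all $\beta$.
\end{lem}
\begin{proof}
Slicing $U(\eta_\beta)$ by vectors $\xi\in U(c)_{x_0x}$ and $\xi'\in U(c)_{x_0x'}$ gives maps $t_{\beta,y}:U(\beta)_{xy}\to U(\beta)_{x'y}$.
Pick a nonzero $b:X_x\to X_{x'}$.
The operators $\bigoplus_yb\otimes t_{\beta,y}\otimes\id_{Y_y}$ on $H_\beta$ commute with all $A$-linear maps, so they are the action of some $a\in A$.
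The hypothesis on $\eta_{\beta P\gamma}$ says $\Delta(a)=(a\otimes1)e$, so $a\in A_L$.
Hence $t_{\beta,y}$ is zero if $x\neq x'$, and otherwise it is a scalar independent of $\beta$ and $y$.
These scalars are the matrix entries of an endomorphism $f$ of $U(c)$ with $U(\eta_\beta)=f\otimes\id$.
By the definition of $\cC$, $f$ lies in $\cC$.
\end{proof}

\subsection{Units and duals}
\label{sec:Duals}

We cannot yet use the spherical state, since we have no duals.
However, the value $\sum\lambda(x)\lambda(y)\dim(G_{xy})$ of \eqref{eq:Spherical} on an identity morphism $\id_G$ has an analog in which the two copies of $\lambda$ become a left and a right Frobenius--Perron eigenvector.
This is the quantity $\ell(G(v))$ below.
We call vectors and functionals on $K(\cN)$ \emph{positive} if they are strictly positive at every simple.

\begin{lem}
\label{lem:Balance}
Let $\cN$ be $\cS$ or $\cC$, and let $z=\sum_iz_ic_i$ be a finite sum with $z_i>0$ and $\cN c_i\subseteq\cN$.
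Suppose right multiplication by $z$ on $K(\cN)$ fixes a positive vector $v$ and a positive functional $\ell$.
If $G:\cN\to\cN$ is a linear functor with monomorphisms $G(n)c_i\to G(nc_i)$ for all $n$ and $i$, then these are isomorphisms.
\end{lem}
\begin{proof}
We have
$$
\sum_{n\in\Irr(\cN)}\sum_iv_nz_i\big(\ell(G(nc_i))-\ell(G(n)c_i)\big)=\ell(G(vz))-\ell(G(v)z)=0.
$$
Every term is nonnegative, so every term vanishes.
By additivity, $\ell$ vanishes on all the cokernels, which are therefore zero.
\end{proof}

\begin{lem}
\label{lem:Recurrent}
There is a positive $r\in K(\cS)$ such that right multiplication by $Pr$ on $K(\cS)$ fixes a positive vector $v$ and a positive functional $\ell$.
\end{lem}
\begin{proof}
Let $N$ be the matrix of right multiplication by $PR$.
Suppose $I\subseteq\Irr(\cS)$ spans an $N$-invariant subspace, and let $q\in A$ be the corresponding central projection.
Then $(q\otimes1)e\leq\Delta(q)$, so $E_L(q)\leq q$.
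As $\phi$ is faithful and invariant, $E_L(q)=q$.
Thus $(q\otimes1)e=\Delta(q)$, so the complement of $I$ spans an invariant subspace too.
Hence $N$ is a direct sum of irreducible matrices, none of which is zero.

Let $\vartheta(\alpha)>0$ be the Frobenius--Perron eigenvalue of the block containing $\alpha$.
Suppose $\gamma$ is a simple summand of $\alpha P\beta$, so that $\vartheta(\gamma)=\vartheta(\alpha)$.
Left multiplication by $\alpha P$ is a nonnegative matrix which commutes with $N$ and has a nonzero entry from $\beta$ to $\gamma$.
Pairing it with the positive eigenvector of the block of $\beta$ and the positive eigenfunctional of the block of $\gamma$ gives $\vartheta(\beta)=\vartheta(\gamma)$.
So for $r:=\sum_\beta\vartheta(\beta)^{-1}\beta$, right multiplication by $Pr$ is $\vartheta^{-1}N$ on each block.
Summing eigenvectors and eigenfunctionals over the blocks gives $v$ and $\ell$.
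\end{proof}

Let $\cL\subseteq\cC_{++}$ and $\cR\subseteq\cC_{--}$ consist of the subobjects of the $\beta P$ and of the $P\beta$ respectively, for $\beta\in\cS$.
We adjoined $1_\pm$ formally, and we now show that they were already present.

\begin{prop}
\label{prop:Units}
$\cL=\cC_{++}$ and $\cR=\cC_{--}$.
\end{prop}
\begin{proof}
Set $n(c):=\dim\cC(R\to cR)$ for $c\in\cC_{++}$ and $n(\delta):=\dim\cC(R\to R\delta)$ for $\delta\in\cC_{--}$.
These numbers are nonzero for nonzero objects.
It suffices to prove
\begin{equation}
\label{eq:Count}
\sum_{c_0\in\Irr(\cC_{++})}n(c_0)^2\leq\sum_{\delta\in\Irr(\cR)}n(\delta)^2.
\end{equation}
Indeed, together with its mirror image, \eqref{eq:Count} gives a cycle of inequalities through the sums over $\cC_{++}$, $\cR$, $\cC_{--}$, and $\cL$, which must all be equalities.

Let $c:=\bigoplus_{c_0}c_0^{\oplus n(c_0)}$, and let $g:R\to cR$ have as its components a basis of each $\cC(R\to c_0R)$.
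For $\beta\in\cS$, let $G(\beta)\subseteq c\beta$ be the sum of the images of the morphisms
$$
(\id_c\otimes b)\circ(g\otimes\id_\delta)\qquad\qquad\delta\in\cR,\quad b\in\cC(R\delta\to\beta).
$$
Decomposing $\delta$, it suffices to use simple $\delta$.
By semisimplicity, $\cC(R\to G(R))$ is spanned by the morphisms $(\id_c\otimes b)\circ(g\otimes\id_\delta)\circ a$ with $\delta\in\Irr(\cR)$, $a:R\to R\delta$, and $b:R\delta\to R$.
So its dimension is at most the right hand side of \eqref{eq:Count}.

Now $G$ is a subfunctor of $c\otimes-$, and $G(\beta)P\gamma\subseteq G(\beta P\gamma)$ since $\cR P\gamma\subseteq\cR$.
By Lemmas \ref{lem:Balance} and \ref{lem:Recurrent}, this inclusion is an equality.
Hence the orthogonal projections onto the complements of the $G(\beta)$ satisfy the hypotheses of Lemma \ref{lem:Full}, so they equal $f\otimes\id_\beta$ for some $f\in\cC(c\to c)$.
Taking $\delta=PR$, $\beta=R\delta$, and $b=\id$ gives $((f\otimes\id_R)\circ g)\otimes\id_{PR}=0$, so $(f\otimes\id_R)\circ g=0$.
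The components of $g$ are linearly independent, so $f=0$.
Thus $G(R)=cR$, and $\dim\cC(R\to G(R))$ is the left hand side of \eqref{eq:Count}.
\end{proof}

\begin{prop}
\label{prop:Rigid}
The category $\cC$ is a unitary multifusion category.
\end{prop}
\begin{proof}
It remains to construct duals.

\smallskip\noindent\underline{Step 1:}
Right multiplication by $z:=r+P$ on $K(\cC)$ fixes the vector and the functional
$$
v+vP+Pv+PvP
\qquad\text{and}\qquad
n\mapsto\ell\big((1_++R)\,n\,(1_-+r)\big).
$$
The functional is positive since tensoring with $R$ is faithful.
The vector is positive by Proposition \ref{prop:Units}, which also shows that $P=P1_+$ is a subobject of some $P\beta P$.
So Lemma \ref{lem:Balance} applies to $\cN=\cC$, with the letters $\alpha$ and $P$ as the $c_i$.

\smallskip\noindent\underline{Step 2:}
Fix $c\in\cC$.
As $\cC$ is finitely semisimple, $c\otimes-$ has a right adjoint $G$, with counit $\varepsilon_b:cG(b)\to b$.
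Let $s_{b,n}:G(b)n\to G(bn)$ be the adjunct of $\varepsilon_b\otimes\id_n$.
Then
\begin{equation}
\label{eq:Lax}
s_{b,1}=\id\qquad\qquad s_{b,nn'}=s_{bn,n'}\circ(s_{b,n}\otimes\id_{n'}).
\end{equation}
For fixed $b$, the functor $G_b(n):=\ker(s_{b,n})$ thus satisfies $G_b(1)=0$ and $G_b(n)n'\subseteq G_b(nn')$.
By Lemma \ref{lem:Balance}, equality holds when $n'$ is a letter.
By induction $G_b$ vanishes on all words, so $G_b=0$.

Now every $s_{b,n}$ is a monomorphism.
By Lemma \ref{lem:Balance} applied to $G$, it is invertible when $n$ is a letter.
By \eqref{eq:Lax} and naturality, it is invertible for all $n$.

\smallskip\noindent\underline{Step 3:}
Let $\eta:1\to G(1)c$ be $s_{1,c}^{-1}$ composed with the adjunct $1\to G(c)$ of $\id_c$.
By construction, $(\varepsilon_1\otimes\id_c)\circ(\id_c\otimes\eta)=\id_c$.
It follows that the other zig-zag $f:=(\id\otimes\varepsilon_1)\circ(\eta\otimes\id)$ satisfies $\varepsilon_1\circ(\id_c\otimes f)=\varepsilon_1$, so $f=\id_{G(1)}$ by adjunction.
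Hence $(\varepsilon_1,\eta)$ makes $G(1)$ a dual of $c$ on one side, and $(\eta^\dag,\varepsilon_1^\dag)$ makes it a dual on the other.
\end{proof}

\subsection{Identifying the weights}
\label{sec:Weights}

We now have (1) and (3) of a link datum, as well as the object $P$.
Step 1 below is in the spirit of Ocneanu rigidity \cite{ENO} and of Reutter's theorem that positive autoequivalences of unitary fusion categories are trivial \cite{Reu}.

\begin{proof}[Proof of Theorem \ref{thm:Convolution}]
\underline{Step 1:}
The element $k$ from Lemma \ref{lem:Logarithm} gives endomorphisms $k_\beta$ of $U(\beta)$ which are natural in $\beta\in\cS$, and $\kappa$ is an endomorphism of $U(P)$.
These need not lie in $\cC$.
On the other hand, $h$ commutes with $\Delta(A)$, so it gives morphisms $h_{\alpha\beta}\in\cC(\alpha P\beta\to\alpha P\beta)$.
Equation \eqref{eq:Logarithm} becomes
$$
U(\log h_{\alpha\beta})+k_{\alpha P\beta}=k_\alpha\otimes\id\otimes\id+\id\otimes\kappa\otimes\id+\id\otimes\id\otimes k_\beta.
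$$
By Proposition \ref{prop:Rigid}, we may apply the expectation $\Pi$ from Proposition \ref{prop:Expectation}.
For simple $\alpha$, we have $\Pi(k_\alpha)=\log(m_\alpha)\id_\alpha$ for some $m_\alpha>0$.
By naturality, $\Pi(k_{\alpha P\beta})$ is $\log(m_\gamma)$ on the $\gamma$-isotypic component.
Setting $\chi:=\exp(\Pi(\kappa))\in\cC(P\to P)$, we find that on this component,
$$
h_{\alpha\beta}=\frac{m_\alpha m_\beta}{m_\gamma}\;\id_\alpha\otimes\chi\otimes\id_\beta.
$$
By \eqref{eq:Density}, $\mu$ is given by \eqref{eq:Convolution} with these $m_\alpha$ and this $\chi$.

\smallskip\noindent\underline{Step 2:}
It remains to normalize $m:=\sum_\alpha m_\alpha\alpha$ and $\chi$, and for this we may assume $\cC$ is indecomposable.
Let $i,i'$ label the simple summands of $1_+$, and let $j$ label those of $1_-$.
The equation $\mu(1)=1$ says $m[\chi]m=m$.

For simples $\beta,\gamma\in\cS1_j$, the object $\gamma(P\beta)^\vee$ is nonzero, so $\gamma$ is a summand of $\alpha P\beta$ for some simple $\alpha$.
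Thus left multiplication by $m[\chi]$ on $K(\cS1_j)$ has strictly positive entries, and $m1_j$ is its unique positive eigenvector up to scale.
By \eqref{eq:Regular}, it acts on the span of the $\Omega_{ij}$ by the matrix $(d(1_{i'}m[\chi]1_i))_{i',i}$, which has strictly positive entries and does not depend on $j$.
If $(a_i)$ is the Frobenius--Perron eigenvector of this matrix, we conclude that
$$
m=\sum_{i,j}a_ib_j\Omega_{ij}\qquad\qquad\text{for some }b_j>0.
$$
Replace $m$ by $\sum_{i,j}\Omega_{ij}$, and multiply $\chi$ by $b_ja_i$ on $1_jP1_i$.
This leaves \eqref{eq:Convolution} unchanged.
Now $m_\alpha=d(\alpha)/D$, and $m=m[\chi]m=\tr(\chi)m$ by \eqref{eq:Regular}, so $\tr(\chi)=1$.
\end{proof}

\section{Classification of fixed points}

\subsection{The normal form}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Suppose $M$ is a fixed point, and write $M=M_0\circ E$ as in Lemma \ref{lem:Minimal}.
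By Proposition \ref{prop:FixedPointConvolution} and Theorem \ref{thm:Convolution}, $M_0$ is a representation of the convolution of a link datum.
Set $S:=\bigoplus_\alpha K_\alpha\otimes\alpha$ and $\sigma:=\bigoplus_\alpha m_\alpha\varsigma_\alpha\otimes\id_\alpha$.
This gives (4), and $E$ is the map \eqref{eq:SiteMap}.
Proposition \ref{prop:Model} now provides an $F$ for which \eqref{eq:NormalForm} holds.

Conversely, suppose \eqref{eq:NormalForm} holds.
By Proposition \ref{prop:Model}, $(\rho_n)$ is generated by $M_0\circ E$ for a representation $M_0$ of $\mu$.
Replace $M_0$ by the direct sum of its composition factors with nonzero action.
Then $M_0\circ E$ is in canonical form, so after conjugation, $M=M_0\circ E$.
Let $s$ and $j$ be ucp right inverses of $\mu$ and $E$.
Then $\mathsf T:=j\circ\mu\circ(E\otimes E)$ and $\mathsf S:=(j\otimes j)\circ s\circ E$ satisfy \eqref{eq:RFP}.
\end{proof}

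\begin{rem}
The second half of the proof does not use positivity of the $\rho_n$.
So for any data (1)--(5), $\rho_{n+1}$ is the image of $\rho_n$ under a channel.
Hence such data define a fixed point exactly when the single operator $\rho_1$ is positive and nonzero.
\end{rem}

\begin{ex}
Let $\cC$ be the category of $2\times2$ matrices over a unitary fusion category $\cC_0$.
Identifying each corner with $\cC_0$, we may take $P$ to be any nonzero object of $\cC_0$.
The choice $P=1$ with all $X_x=Y_y=\bbC$ gives the states in Corollary \ref{cor:LevinWen}.
If $d(P)>1$, then the product $(\alpha,\beta)\mapsto\alpha P\beta$ of $A$-modules has no unit object, so $(A,\Delta)$ is not a weak Hopf algebra; compare \cite{LMS}.
\end{ex}

\subsection{Removing the link object}

\begin{proof}[Proof of Corollary \ref{cor:LevinWen}]
Take data as in Theorem \ref{thm:Main}.
For positive $f_k\in\cC(c_k\to c_k)$, define
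$$
\Lambda(f_1,\dots,f_N):=U(f_1\otimes\cdots\otimes f_N)\,O_F(c_1\cdots c_N)\in\End\big(|U(c_1)|\otimes\cdots\otimes|U(c_N)|\big).
$$
This is the trace over $|F|$ of the product of the operators $(U(f_k)\otimes\id)\zeta_{c_k}$.
Each of the following moves is performed, in both directions, by a channel acting only on the factors involved.
\begin{enumerate}[(a)]
\item
Replace cyclically adjacent entries $f,f'$ by $f\otimes f'$.
Here we use the isometry $|U(cc')|\subseteq|U(c)|\otimes|U(c')|$, on whose range $\Lambda$ is supported.
\item
Replace $f$ by any positive $f'$ with $[f']=[f]$.
Indeed, on $|U(c)|=\bigoplus_\gamma\cC(\gamma\to c)\otimes|U(\gamma)|$, naturality gives $(U(f)\otimes\id)\zeta_c=\bigoplus_\gamma f_\gamma\otimes\zeta_\gamma$.
So we measure $\gamma$, discard the first factor, and prepare the normalization of $f'_\gamma$.
Outcomes with $f_\gamma=0$ may be treated arbitrarily.
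\end{enumerate}
By the definition of $W_n$, $(\rho_n)$ is locally equivalent to $\Lambda(\sigma,\chi,\dots,\sigma,\chi)$.

Choose one simple summand $1_o$ of the unit in each indecomposable summand of $\cC$, and let $\cC_0:=\bigoplus_o\cC_{oo}$.
Choose positive morphisms $f,f'$ with $[f]=\sum_i\Omega_{io}$ and $[f']=\sum_j\Omega_{oj}$, where $i$ and $j$ label the simple summands of $1_+$ and $1_-$, and $o$ is taken in the same summand of $\cC$.
By \eqref{eq:Regular} and $\tr(\chi)=1$,
$$
[f\otimes f']=[\sigma]\qquad\qquad[f'\otimes\chi\otimes f]=\sum_o\Omega_{oo}=[\sigma_0].
$$
So (a) and (b) let us split each $\sigma$ into $f,f'$, and then merge each $f',\chi,f$ into $\sigma_0$.
The result $\Lambda(\sigma_0,\dots,\sigma_0)$ is $\rho_n'$ for the restrictions of $U$ and $F$ to $\cC_0$.
\end{proof}

{\footnotesize
\begin{thebibliography}{GMP$^+$23}

\bibitem[BNS99]{BNS}
G.~B\"ohm, F.~Nill, and K.~Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and $\Cstar$-structure}, J. Algebra \textbf{221} (1999).

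\bibitem[BS93]{BS}
S.~Baaj and G.~Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $\Cstar$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993).

\bibitem[Cho74]{Choi}
M.-D.~Choi, \emph{A Schwarz inequality for positive linear maps on $\Cstar$-algebras}, Illinois J. Math. \textbf{18} (1974).

\bibitem[CPSV17]{CPSV}
J.~I.~Cirac, D.~P\'erez-Garc\'ia, N.~Schuch, and F.~Verstraete, \emph{Matrix product density operators: renormalization fixed points and boundary theories}, Ann. Physics \textbf{378} (2017), arXiv:1606.00608.

\bibitem[ENO05]{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. \textbf{162} (2005).

\bibitem[EP24]{EP}
P.~Etingof and D.~Penneys, \emph{Rigidity of non-negligible objects of moderate growth in braided categories}, arXiv:2412.17681.

\bibitem[GMP$^+$23]{GMPPS}
P.~Grossman, S.~Morrison, D.~Penneys, E.~Peters, and N.~Snyder, \emph{The Extended Haagerup fusion categories}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023).

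\bibitem[Hay99]{Hay}
T.~Hayashi, \emph{A canonical Tannaka duality for finite semisimple tensor categories}, arXiv:math/9904073.

\bibitem[Jon00]{Jones}
V.~F.~R.~Jones, \emph{The planar algebra of a bipartite graph}, Knots in Hellas '98, World Scientific, 2000.

\bibitem[Kat24]{Kato}
K.~Kato, \emph{Exact renormalization group flow for matrix product density operators}, preprint, 2024.

\bibitem[KI02]{KI}
M.~Koashi and N.~Imoto, \emph{Operations that do not disturb partially known quantum states}, Phys. Rev. A \textbf{66} (2002).

\bibitem[KK12]{KK}
A.~Kitaev and L.~Kong, \emph{Models for gapped boundaries and domain walls}, Comm. Math. Phys. \textbf{313} (2012).

\bibitem[LMS$^+$25]{LMS}
Y.~Liu, A.~Moln\'ar, X.-Q.~Sun, F.~Verstraete, K.~Kato, and L.~Lootens, \emph{Trading mathematical for physical simplicity: bialgebraic structures in matrix product operator symmetries}, preprint, 2025.

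\bibitem[LPR26]{LPR}
L.~Le-Nestour, D.~P\'erez-Garc\'ia, and A.~Ruiz-de-Alarc\'on, \emph{Renormalization flows for 1D mixed states and a quantum Goursat lemma}, arXiv:2607.08568.

\bibitem[LW05]{LW}
M.~Levin and X.-G.~Wen, \emph{String-net condensation: a physical mechanism for topological phases}, Phys. Rev. B \textbf{71} (2005).

\bibitem[MRG$^+$22]{MRG}
A.~Moln\'ar, A.~Ruiz-de-Alarc\'on, J.~Garre-Rubio, N.~Schuch, J.~I.~Cirac, and D.~P\'erez-Garc\'ia, \emph{Matrix product operator algebras I: representations of weak Hopf algebras}, preprint, 2022.

\bibitem[Pen18]{Pen}
D.~Penneys, \emph{Unitary dual functors for unitary multitensor categories}, arXiv:1808.00323.

\bibitem[Ree40]{Rees}
D.~Rees, \emph{On semi-groups}, Proc. Cambridge Philos. Soc. \textbf{36} (1940).

\bibitem[Reu23]{Reu}
D.~Reutter, \emph{Uniqueness of unitary structure for unitarizable fusion categories}, Comm. Math. Phys. \textbf{397} (2023).

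\bibitem[RGMP24]{RGMP}
A.~Ruiz-de-Alarc\'on, J.~Garre-Rubio, A.~Moln\'ar, and D.~P\'erez-Garc\'ia, \emph{Matrix product operator algebras II: phases of matter for 1D mixed states}, Lett. Math. Phys. \textbf{114} (2024).

\bibitem[Sch13]{Sch}
G.~Schaumann, \emph{Traces on module categories over fusion categories}, J. Algebra \textbf{379} (2013).

\bibitem[Str24]{Str}
M.~Stroi\'nski, \emph{Identity in the presence of adjunction}, arXiv:2401.09892.

\bibitem[Tak72]{Tak}
M.~Takesaki, \emph{Conditional expectations in von Neumann algebras}, J. Funct. Anal. \textbf{9} (1972).

\end{thebibliography}
}
\end{document}
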